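\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,fullpage}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{pb}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathrm G}
\newcommand{\HH}{\mathrm H}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\nn}{\mathbf n}
\newcommand{\ii}{\mathbf i}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\Hyp}{\mathscr H}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\eps}{\varepsilon}
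\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\rk}{Rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dec}{Dec}

\title{Decoding rank metric Reed--Muller codes in matrix multiplication time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Couvreur and Pratihar decode rank metric Reed--Muller codes of length $N$ up to half the minimum distance in $\Ot(N^4)$ operations in the base field. We give a deterministic decoder with the same radius and cost $\Ot(N^\omega)$, where $\omega>2$ is any feasible exponent for matrix multiplication. This holds for every Abelian extension whose cyclic factors have order at most $N^{2/3}$, and for all Kummer, Artin--Schreier and finite field extensions. The remaining cases cost $\Ot(N^{(\omega+3)/2})$ when $\omega\le 7/3$. We also prove that, over infinite fields, the exponent of matrix multiplication cannot be beaten.
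\end{abstract}

\maketitle

\section{Introduction}

The \emph{rank metric codes} of Delsarte \cite{Del} and Gabidulin \cite{Gab} are spaces of polynomials of bounded degree in the Frobenius map. The construction makes sense for any cyclic extension \cite{ALR}. Augot, Couvreur, Lavauzelle and Neri \cite{ACLN} carried it to Abelian extensions $\LL/\K$, with one variable for each cyclic factor of the Galois group. The resulting \emph{rank metric Reed--Muller codes} are spaces of $N\times N$ matrices over $\K$, where $N=[\LL:\K]$.

The decoder of \cite{ACLN} does not reach half the minimum distance. Couvreur and Pratihar \cite{CP1} reached this radius by majority voting on a Dickson matrix, in $\Ot(N^4)$ operations in $\K$, and asked whether the cost can be lowered. For the group $(\ZZ/2\ZZ)^m$ they later found a faster recursive decoder \cite{CP2}. It requires certain foldings of the error to preserve its rank, and so may fail inside the decoding radius.

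\subsection*{Our contribution}
We answer the question of \cite{CP1} for every Abelian extension and every error of rank less than half the minimum distance. Let $n_1$ be the order of the largest cyclic factor. Our decoder is deterministic and has the following costs (Theorem~\ref{thm:main}).
\begin{itemize}
\item It uses $\Ot(N^\omega)$ operations in $\K$ if $n_1\le N^{2/3}$, if $\K$ is finite, or if the largest factor is of Kummer or Artin--Schreier type. This covers in particular all groups $(\ZZ/n\ZZ)^m$ with $m\ge2$, over any field.
\item For an arbitrary extension it uses $\Ot(N^3)$ operations, and $\Ot(N^{(\omega+3)/2})$ if $\omega\le7/3$.
\item If $n_1$ is bounded, errors of rank at most $t$ are corrected in $\Ot(t^{\omega-2}N^2)$ operations.
\end{itemize}
By the recent results of \cite{OAI,DLSW}, every $\omega>9/4$ is feasible over every field. The exponent $4$ therefore drops to $2.25+o(1)$ in the first case, and to $2.625+o(1)$ in all cases.

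Conversely, over an infinite field, every decoder for a linear code of constant rate and constant relative decoding radius yields a matrix multiplication algorithm (Theorem~\ref{thm:lower}). Thus the first bound has the optimal exponent. We do not know whether it holds for a general extension with $n_1>N^{2/3}$.

The decoder works with blocks of the Dickson matrix instead of its entries. Each block on a diagonal gives an error-and-erasure decoding problem for a shorter code, and at least one of these problems is solvable. Trying all of them is too expensive. The main point is that, if they are tried by increasing number of erasures, then $n$ diagonals need only $\OO(n\log N)$ trials in total.

Several ingredients come from earlier work. The count behind this bound is a block version of the count of discrepancies in \cite{CP1}, which goes back to Feng and Rao \cite{FR}. Repeated error-and-erasure trials are the principle of Forney's decoding \cite{For}; see \cite{KK,BGG} for Reed--Muller and generalized concatenated codes in the Hamming metric. To build the shorter problems we adapt the divide-and-conquer computation of approximant bases \cite{BL,GJV}, which was used for Gabidulin codes and their variants in \cite{BJPR}.

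\subsection*{Organization of the article}
Section~\ref{sec:prelim} describes the codes, erasures and block Dickson matrices. Section~\ref{sec:frame} explains the reduction to shorter codes and gives a first example. Section~\ref{sec:dec} contains the decoder, its complexity and the lower bound. Section~\ref{sec:concl} lists open questions. Appendix~\ref{app:local} implements one level of the recursion, and Appendix~\ref{app:skew} supplies the skew polynomial arithmetic.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $[a,b]$ for an interval of integers. Costs count field operations and zero tests. Data that depend only on the extension and on the generators of its Galois group are precomputed, as in \cite{CP1}. The notation $\Ot$ hides a fixed power of $\log N$.

We fix $\omega\in(2,3]$ such that $n\times n$ matrices over $\K$ can be multiplied by a bilinear algorithm in $\OO(n^\omega)$ operations. Any number in this interval above the exponent $\omega_\K$ of matrix multiplication will do. Hidden factors may depend on $\omega$. Gaussian elimination on a matrix of size $\OO(n)$ and rank at most $\rho\ge1$ costs $\OO(n^2\rho^{\omega-2})$ operations \cite{JPS}. It gives the \emph{row rank profile}, that is, the set of rows that are not combinations of earlier rows. Polynomial multiplication, modular inversion, multipoint evaluation and interpolation have quasi-linear cost \cite{GG}.

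For an automorphism $\tau$ of a ring $\F$, the skew polynomial ring $\F[z;\tau]$ is defined by $za=\tau(a)z$. Coefficients are written on the left.

\subsection{Rank metric Reed--Muller codes}
Let $\LL/\K$ be a Galois extension with group $\GG=\langle\theta_1\rangle\times\dots\times\langle\theta_m\rangle$, where $\theta_a$ has order $n_a$ and $n_1\ge\dots\ge n_m\ge2$. Put $\nn=(n_1,\dots,n_m)$ and $N=n_1\cdots n_m$. If $\LL_a$ is the field fixed by all the generators other than $\theta_a$, then $\LL=\LL_1\otimes_\K\dots\otimes_\K\LL_m$.

Every $\K$-endomorphism of $\LL$ is uniquely a \emph{$\bth$-polynomial} $\sum_\ii c_\ii\bth^\ii$, where $c_\ii\in\LL$, $\bth^\ii=\theta_1^{i_1}\cdots\theta_m^{i_m}$ and $0\le i_a<n_a$. This identifies the skew group algebra $\LL[\GG]$ with $\K^{N\times N}$.

\begin{defn}
The code $\RM_{\bth}(r,\nn)$ is the $\LL$-span of the $\bth^\ii$ with $i_1+\dots+i_m\le r$. The \emph{weight} of $\bth^\ii$ is $\prod_a(n_a-i_a)$. The \emph{hyperbolic code} $\Hyp_\GG(d)$ is the $\LL$-span of the monomials of weight at least $d$.
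\end{defn}

By \cite[Thm.~50]{ACLN}, the minimum distance $d$ of $\RM_{\bth}(r,\nn)$ is the least weight of its monomials. Hence
\begin{equation}\label{eq:incl}
\RM_{\bth}(r,\nn)\subseteq\Hyp_\GG(d),
\end{equation}
and it suffices to decode hyperbolic codes. Note that $\Hyp_\GG(1)=\LL[\GG]$, and that $\Hyp_\GG(d)=0$ for $d>N$.

\begin{lem}[see \cite{CL}]\label{lem:conv}
Let $\F/\EE$ be cyclic of degree $n$ with generator $\theta$, given in a basis in which field operations cost $\Ot(n)$. The isomorphisms
\[
\F[\langle\theta\rangle]\to\EE^{n\times n}
\qquad\text{and}\qquad
\F\otimes_\EE\F\to\F^{\ZZ/n\ZZ},\quad a\otimes b\mapsto(\theta^u(a)b)_u,
\]
and their inverses can be applied in $\Ot(n^\omega)$ operations in $\EE$.
\end{lem}

\begin{proof}
Let $\xi$ generate a normal basis. The matrix $(\theta^{u+v}(\xi))_{u,v}$ is invertible, and circulant up to the order of its rows. Applying it or its inverse thus costs $\Ot(n)$ operations in $\F$. It maps the coefficients of a $\theta$-polynomial to its values on the normal basis, and it maps $(b_v)_v$ to the image of $\sum_v\theta^v(\xi)\otimes b_v$. What remains is a change of basis, which is a product of $n\times n$ matrices over $\EE$.
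\end{proof}

We represent elements of $\LL[\GG]$ by their matrices in a product of bases of the $\LL_a$. Applying the lemma to each tensor factor converts between matrices and $\bth$-polynomials in $\sum_a(N/n_a)^2\,\Ot(n_a^\omega)=\Ot(N^2n_1^{\omega-2})$ operations. All our bounds therefore hold for both representations.

\subsection{Errors and erasures}
We describe erasures by subspaces, following \cite{SKK}. A \emph{word} of size $S$ over a field $\EE$ is a subspace $W\subseteq\EE^S\times\EE^S$ of pairs of row vectors. A matrix $C\in\EE^{S\times S}$ gives the word $\Gamma(C)=\{(q,qC):q\in\EE^S\}$. The \emph{distance} from $W$ to $C$ and the \emph{number of erasures} of $W$ are
\begin{align}
\delta(W,C)&\eqdef S-\dim\{q:(q,qC)\in W\}+\dim\{q'-qC:(q,q')\in W\},\label{eq:delta}\\
\eps(W)&\eqdef S-\dim\{q:(q,q')\in W\}+\dim\{q':(0,q')\in W\}.\label{eq:eps}
\end{align}
The first is the usual distance $\dim(W+\Gamma(C))-\dim(W\cap\Gamma(C))$ between subspaces. Since $\delta(\Gamma(Y),C)=2\rk(Y-C)$, the triangle inequality gives
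\begin{equation}\label{eq:triangle}
\delta(W,C)+\delta(W,C')\ge2\rk(C-C').
\end{equation}

Every word has the form $\{(q,qY+vV):qU=0\}$, where $v$ is arbitrary, $U$ has independent columns and $V$ has independent rows. We store it as the \emph{triple} $(Y,U,V)$. Then $\eps(W)=\rk U+\rk V$. The space $W\cap\Gamma(C)$ is isomorphic to the left kernel of the matrix below, so
\begin{equation}\label{eq:border}
\delta(W,C)=2\rho-\eps(W),\qquad\text{where }\rho=\rk\begin{pmatrix}Y-C&U\\V&0\end{pmatrix}.
\end{equation}
As $\rho\ge\rk U+\rk V$, we have $\eps(W)\le\rho\le\delta(W,C)$.

\subsection{Block Dickson matrices}\label{sec:block}
Cut the list $\theta_1,\dots,\theta_m$ into consecutive \emph{segments}, to be chosen in \S\ref{sec:cost}. Let $\K_i$ be the compositum of the $\LL_a$ belonging to the first $i$ segments. This gives a tower from $\K_0=\K$ to $\LL$. For one level of the tower we write
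\[
\EE=\K_i,\quad\F=\K_{i+1},\quad\mathrm{Gal}(\LL/\EE)=\HH\times\GG',\quad n=|\HH|,\quad M=|\GG'|,\quad S=nM.
\]
Here $\HH$ is generated by segment $i+1$, and $\GG'$ by the later ones. In a product basis, $\LL=\F^M$ and $\HH$ acts coordinatewise.

Number the elements $h_0,\dots,h_{n-1}$ of $\HH$ by reading their exponent vectors as integers in mixed radix. Then $h_ph_j=h_{p\oplus j}$, where $\oplus$ is addition with the carries dropped. In particular $p\oplus j\le p+j$. Set
\[
\Delta_j\eqdef\{p\in[0,n-1]:p\oplus j=p+j\},\qquad w_j\eqdef|\Delta_j|.
\]
If $h_j$ has exponents $(j_a)$, then $w_j=\prod_a(n_a-j_a)$, the product being over the segment. Each $C\in\LL[\HH\times\GG']=\EE^{S\times S}$ is uniquely $\sum_jC_jh_j$ with $C_j\in\LL[\GG']=\F^{M\times M}$, and
\begin{equation}\label{eq:rec}
C\in\Hyp_{\HH\times\GG'}(d)\iff C_j\in\Hyp_{\GG'}(d_j)\text{ for all }j,\qquad d_j\eqdef\lceil d/w_j\rceil.
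\end{equation}

Row vectors of $\EE^S$ are linear forms on $\LL$, and row vectors of $\F^S$ are $\EE$-linear maps $\LL\to\F$. Such a map is uniquely $Q=\sum_pQ_ph_p$ with rows $Q_p\in\F^M$, and
\begin{equation}\label{eq:product}
QC=\sum_{p,j}Q_p\,h_p(C_j)\,h_{p\oplus j}.
\end{equation}
In the coordinates $(Q_p)_p$, the map $Q\mapsto QC$ is given by the \emph{block Dickson matrix} $\mat D(C)$, whose block $(p,p\oplus j)$ is $h_p(C_j)$. For a word $W$ of size $S$ over $\EE$, let $\widehat W$ be its $\F$-span in these coordinates. Extending scalars and changing coordinates preserve dimensions, so $\delta(\widehat W,\mat D(C))=\delta(W,C)$.

\section{Decoding using block Dickson matrices}\label{sec:frame}

At each level of the tower we solve the following problem.

\begin{pb}
Given an integer $d\ge1$ and a word $W$ of size $S$ over $\EE$, find $C\in\Hyp_{\HH\times\GG'}(d)$ with $\delta(W,C)<d$, if there is one.
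\end{pb}

\subsection{Local words}
We find $C_{n-1},\dots,C_0$ in this order. Suppose that $C_{>j}=\sum_{j'>j}C_{j'}h_{j'}$ is known, and let $p\in\Delta_j$. In the block rows $\le p$ and block columns $\ge p+j$ of $\mat D(C)$, the only unknown block is $h_p(C_j)$. Eliminating the others leaves a noisy copy of $C_j$.

\begin{defn}\label{def:local}
For $p\in\Delta_j$ and $e=p+j$, the \emph{local word} at $(j,p)$ is
\[
W_{j,p}\eqdef h_p^{-1}\bigl\{(Q_p,P_e):(Q,P+QC_{>j})\in\widehat W,\ Q_{>p}=0,\ P_{>e}=0\bigr\}.
\]
Here $Q_{>p}=0$ means that $Q_{p'}=0$ for all $p'>p$, and $h_p^{-1}$ acts entrywise.
\end{defn}

This is a word of size $M$ over $\F$. It depends on $C$ only through $C_{>j}$.

\subsection{A first example}
Let $\HH=\{1,\theta\}$ and $W=\Gamma(Y)$ with $Y=C+E$. Then
\[
\mat D(E)=\begin{pmatrix}E_0&E_1\\\theta(E_1)&\theta(E_0)\end{pmatrix},\qquad\Delta_1=\{0\},\qquad\Delta_0=\{0,1\}.
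\]
The word $W_{1,0}$ is $\Gamma(Y_1)$, and decoding it gives $C_1$ and $E_1$. For $C_0$ there are two local words,
\[
W_{0,0}=\{(q,qY_0):qE_1=0\},\qquad W_{0,1}=\{(q,qY_0+v\,\theta(E_1)):q,v\in\F^M\}.
\]
The first erases the column space of $E_1$, and the second erases the row space of $\theta(E_1)$. Lemma~\ref{lem:count} below shows that their distances to $C_0$ add up to at most $2\rk E$. So one of them is less than $d/2$, whatever the rank of $E_1$.

\section{Decoding \texorpdfstring{$\bth$}{theta}-Reed--Muller codes}\label{sec:dec}

\subsection{Errors and erasures along the diagonals}
The next lemma says that errors met on one diagonal use up a budget shared by all the diagonals.

\begin{lem}\label{lem:count}
Let $W$ be any word of size $S$ over $\EE$ and let $C\in\EE^{S\times S}$. Put $\eps_{j,p}=\eps(W_{j,p})$ and $\delta_{j,p}=\delta(W_{j,p},C_j)$. There are integers $0\le\Phi_{n-1}\le\dots\le\Phi_0\le\Phi_{-1}\le\delta(W,C)$ such that, for all $j\in[0,n-1]$,
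\[
\sum_{p\in\Delta_j}\eps_{j,p}\le\Phi_j
\qquad\text{and}\qquad
\sum_{p\in\Delta_j}(\delta_{j,p}-\eps_{j,p})\le\Phi_{j-1}-\Phi_j.
\]
In particular, $\sum_{p\in\Delta_j}\delta_{j,p}\le\delta(W,C)$.
\end{lem}

\begin{proof}
For all integers $p,e$, let
\[
Z_{p,e}=\{(Q,R):(Q,R+QC)\in\widehat W,\ Q_{>p}=0,\ R_{>e}=0\}.
\]
Define, for $p\in[0,n-1]$ and for $e\in[0,n-1]$ respectively,
\[
\alpha(p,e)=M-\dim\{Q_p:(Q,R)\in Z_{p,e}\},\qquad
\beta(p,e)=\dim\{R_e:(Q,R)\in Z_{p,e}\}.
\]
Then $\alpha$ is nonincreasing in $e$ and $\beta$ is nondecreasing in $p$. Filtering the two spaces in \eqref{eq:delta} by the index of the last nonzero block gives
\[
\delta(W,C)=\sum_{p=0}^{n-1}\alpha(p,-1)+\sum_{e=0}^{n-1}\beta(n-1,e).
\]
Set
\[
\Phi_j=\sum_{p=0}^{n-1}\alpha(p,p+j)+\sum_{e=0}^{n-1}\beta(e-j-1,e).
\]
Each term is nonnegative and nonincreasing in $j$, and $\Phi_j\le\delta(W,C)$.

Let $p\in\Delta_j$, $e=p+j$ and $Q_{>p}=0$. For $p'\le p$ and $j'\le j$ we have $p'\oplus j'\le e$, with equality exactly when $(p',j')=(p,j)$. By \eqref{eq:product}, $Q(C-C_{>j})$ has no block of index greater than $e$, and its block $e$ is $Q_ph_p(C_j)$. Substituting $R=P-Q(C-C_{>j})$ in Definition~\ref{def:local} yields
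\[
h_p(W_{j,p})=\{(Q_p,\ R_e+Q_ph_p(C_j)):(Q,R)\in Z_{p,e}\}.
\]
Now \eqref{eq:eps} and \eqref{eq:delta} give
\[
\eps_{j,p}=\alpha(p,e)+\beta(p-1,e),\qquad\delta_{j,p}=\alpha(p,e-1)+\beta(p,e).
\]
These are two terms of $\Phi_j$ and the corresponding two terms of $\Phi_{j-1}$. Distinct $p$ give distinct terms, and both inequalities follow.
\end{proof}

The lemma also gives the known distance bound for hyperbolic codes \cite{ACLN,NZ}.

\begin{cor}\label{cor:dist}
Every nonzero element of $\Hyp_\GG(d)$ has rank at least $d$.
\end{cor}

\begin{proof}
This is clear for the trivial group. Otherwise let $C_j$ be the nonzero coefficient of largest index, and take $W=\Gamma(0)$. Then $W_{j,p}=\Gamma(0)$ for all $p\in\Delta_j$. The lemma and induction give $\rk C\ge w_j\rk C_j\ge w_jd_j\ge d$.
\end{proof}

\subsection{Recovering the coefficients by ordered trials}
Algorithm~\ref{alg:dec} tries the local words by increasing number of erasures, and checks each candidate against the whole diagonal. The symbol $\bot$ denotes failure. A call that ends in one of the first three lines is \emph{terminal}. Every call with $\K_i=\LL$ is terminal.

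\begin{algorithm}[ht]
\caption{$\Dec_i(W,d)$}\label{alg:dec}
\KwData{A word $W=(Y,U,V)$ of size $S=[\LL:\K_i]$ over $\K_i$, and an integer $d\ge1$.}
\KwResult{An element of $\Hyp_{\mathrm{Gal}(\LL/\K_i)}(d)$, or $\bot$.}
\lIf{$\eps(W)\ge d$}{\Return $\bot$}
\lIf{$d=1$}{\Return $Y$}
\lIf{$d>S$}{\Return $0$}
\For{$j=n-1,\dots,0$}{
  \For{$p\in\Delta_j$, by nondecreasing $\eps(W_{j,p})$}{
    \lIf{this call has already made $\lfloor n(1+\ln d)\rfloor$ calls to $\Dec_{i+1}$}{\Return $\bot$}
    $X\gets\Dec_{i+1}(W_{j,p},d_j)$\;
    \If{$X\ne\bot$ and $\sum_{p'\in\Delta_j}\delta(W_{j,p'},X)<d$}{set $C_j\gets X$ and leave the inner loop\;}
  }
  \lIf{no candidate was accepted}{\Return $\bot$}
}
\Return $\sum_jC_jh_j$\;
\end{algorithm}

\begin{pro}\label{pro:correct}
Algorithm~\ref{alg:dec} returns a codeword or $\bot$. If a codeword $C$ satisfies $\delta(W,C)<d$, it returns $C$.
\end{pro}

\begin{proof}
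We use descending induction on $i$. Terminal calls are correct because $\eps(W)\le\delta(W,C)$, and because $\delta(W,C)=0$ means $W=\Gamma(C)$. The first assertion follows from \eqref{eq:rec}. For the second, ignore at first the limit on the number of calls.

Suppose that $C_{>j}$ has been found. By Lemma~\ref{lem:count}, $\sum_p\delta_{j,p}<d$, so $C_j$ passes the test. Any other $X\in\Hyp_{\GG'}(d_j)$ fails it, since \eqref{eq:triangle} and Corollary~\ref{cor:dist} give
\[
\sum_{p\in\Delta_j}\delta(W_{j,p},X)\ge2w_jd_j-\sum_{p\in\Delta_j}\delta_{j,p}>d.
\]
Call $p$ \emph{good} if $\delta_{j,p}<d/w_j$. A good position exists, and by induction the call at such a position returns $C_j$. Thus all the coefficients are found.

It remains to count the calls. Let $f_j$ be the number of positions that precede the first good one, and put $g_j=d-\Phi_j\in[1,d]$. The $w_j$ numbers $d/w_j-\eps_{j,p}$ have sum at least $g_j$ and are visited in nonincreasing order. So the first $f_j$ of them have sum at least $f_jg_j/w_j$. At these positions $\delta_{j,p}\ge d/w_j$, and at all the others $\delta_{j,p}\ge\eps_{j,p}$. Lemma~\ref{lem:count} now gives
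\[
g_j-g_{j-1}\ge\sum_{p\in\Delta_j}(\delta_{j,p}-\eps_{j,p})\ge\frac{f_jg_j}{w_j}\ge\frac{f_jg_j}{n}.
\]
Hence $g_{j-1}\le g_j\exp(-f_j/n)$. Since $g_{n-1}\le d$ and $g_{-1}\ge1$, we get $\sum_jf_j\le n\ln d$. At most $\sum_j(f_j+1)\le n(1+\ln d)$ calls are needed, so the limit never stops the algorithm.
\end{proof}

The proof remains valid if a call may return $\bot$ early when its input has no codeword at distance less than $d$. Our implementation uses this freedom.

\subsection{Complexity}\label{sec:cost}
We call $\LL_1/\K$ \emph{Kummer} if $\K$ contains a primitive $n_1$-th root of unity, and \emph{Artin--Schreier} if $n_1$ is the characteristic of $\K$.

\begin{thm}\label{thm:main}
Let $\LL/\K$ be an Abelian extension of degree $N$ and type $\nn=(n_1\ge\dots\ge n_m)$. Let $d$ be the minimum distance of $\RM_{\bth}(r,\nn)$ and let $1\le t\le\frac{d-1}2$. For every codeword $C$ and every error $E$ of rank at most $t$, the call $\Dec_0(\Gamma(C+E),2t+1)$ returns $C$. It can be carried out deterministically with the following number of operations in $\K$:
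\begin{enumerate}
\item $\Ot(N^\omega)$, if $n_1\le N^{2/3}$, or $\K$ is finite, or $\LL_1/\K$ is Kummer or Artin--Schreier;
\item $\Ot(N^3)$ for every extension, and $\Ot(N^{(\omega+3)/2})$ for every extension if $\omega\le7/3$;
\item $\Ot(t^{\omega-2}N^2)$, if $n_1$ is bounded by a fixed power of $\log N$.
\end{enumerate}
\end{thm}

Before the proof, we fix the field arithmetic and state the cost of one call.

We may assume $|\K|\ge2N$. Otherwise, extend scalars by an extension of $\K$ whose degree is the least prime above $\log_2(2N)$ that does not divide $N$. This preserves the Galois group and all ranks, and multiplies the cost by $\Ot(1)$.

For each segment, we represent the compositum of its fields $\LL_a$ in a power basis. Multiplication is then done by evaluation and interpolation. When $\theta_1$ forms a segment by itself and we are in the finite, Kummer or Artin--Schreier case, we use for $\LL_1$ the basis given in Lemma~\ref{lem:skew}(b). In all cases there is a bound $\lambda=(\log N)^{\OO(1)}$, independent of the segments, such that $\lambda\ge1+\ln N$ and:
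\begin{itemize}
\item the field of a segment of order $n$ has a bilinear multiplication algorithm over $\K$ of total cost at most $\lambda n$;
\item an operation in $\K_{i+1}$ costs at most $\lambda[\K_{i+1}:\K_i]$ operations in $\K_i$.
\end{itemize}
With $N_i=[\K_i:\K]$, an operation in $\K_i$ thus costs at most $\lambda^iN_i$ operations in $\K$.

\begin{pro}\label{pro:level}
Apart from its recursive calls, a nonterminal call $\Dec_i(W,d)$ can be carried out on any input within each of the following bounds.
\begin{enumerate}
\item[(a)] For any segment: $n^{\OO(1)}S^2d^{\omega-2}$ operations in $\K_i$.
\item[(b)] For a segment with one generator $\theta$: $\Ot(S^\omega)$ operations in $\K_i$ and $\Ot(n\mu)$ operations in $\K$. Here $\mu$ is any number such that, for all $\ell\in[1,n]$, two $M\times M$ matrices of degree less than $\ell$ over $\F[z;\theta^{\pm1}]$ can be multiplied in $\ell\mu$ operations in $\K$.
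\end{enumerate}
\end{pro}

This is proved in Appendix~\ref{app:local}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness follows from \eqref{eq:incl} and Proposition~\ref{pro:correct}, since $\Hyp_\GG(d)\subseteq\Hyp_\GG(2t+1)$ and $\delta(\Gamma(C+E),C)\le2t$.

Put $\eta=\omega-2$ and $B=(3\lambda^2)^{8/\eta}$. In case (3), increase $B$ if necessary so that $B\ge n_1$. Thus $B=\Ot(1)$. Each generator of order greater than $B$ forms a \emph{large} segment by itself. The others are grouped greedily into \emph{small} segments of order at most $B^2$, all but the last having order greater than $B$. At every depth $i$ with a nonterminal call, $N_i\ge B^i$. The changes to and from the bases fixed above cost $\Ot(N^2n_1^{\omega-2})$.

\smallskip\noindent\emph{Cases (1) and (2).}
Consider the bound
\begin{equation}\label{eq:call}
\Ot\bigl(\lambda^iN_i\,(N/N_i)^\omega\bigr)
\end{equation}
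on the number of operations in $\K$ made by one call at depth $i$. For a small segment it follows from Proposition~\ref{pro:level}(a), because the parameter of a nonterminal call is at most $S$.

For a large segment with generator $\theta_a$, we have $\F[z;\theta_a^{\pm1}]=\K_i\otimes_\K\LL_a[z;\theta_a^{\pm1}]$. Combine the bilinear algorithm for $M\times M$ matrices with those of the first $i$ segments. This reduces the matrix product in Proposition~\ref{pro:level}(b) to $\rho=\OO(\lambda^iN_iM^\omega)$ independent products in $\LL_a[z;\theta_a^{\pm1}]$, with $\Ot(\lambda^iN_iM^\omega n\ell)$ linear operations. By Lemma~\ref{lem:skew}(a),
\[
n\mu=\Ot\bigl((\lambda^iN_iM^\omega+n)\,n^\omega\bigr).
\]
If $i\ge1$, then $n\le n_1\le N_i$, and \eqref{eq:call} holds. If $i=0$ and $n_1\le N^{2/3}$, then $n\le M^2$, and it holds again. In the other situations of case (1), Lemma~\ref{lem:skew}(b) gives \eqref{eq:call} for $i=0$.

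There are at most $\lambda^iN_i$ calls at depth $i$. Where \eqref{eq:call} holds, their total cost is
\[
\Ot\bigl(N^\omega\lambda^{2i}N_i^{-\eta}\bigr)=\Ot(N^\omega),
\]
because $N_i^\eta\ge B^{i\eta}\ge\lambda^{2i}$. There are at most $\log_2N$ such depths, which proves (1). In case (2), only a large segment at depth $0$ remains. By Lemma~\ref{lem:skew}(c), it costs $\Ot(M^\omega n_1^3)$, and $\Ot(M^\omega n_1^{(\omega+3)/2})$ if $\omega\le7/3$. As $N=Mn_1$, this proves (2).

\smallskip\noindent\emph{Case (3).}
All segments are small. Consider a nonterminal call with parameter $d$. We have $\sum_{w=1}^\nu w^{-2}\le\sqrt\nu$ for every $\nu\ge2$, so $\sum_jw_j^{-2}\le\sqrt n$. At most $w_j$ recursive calls are made for the index $j$. Hence the number of recursive calls with $w_j<n^{1/8}$ is at most
\[
\sum_{w_j<n^{1/8}}w_j\le n^{3/8}\sum_jw_j^{-2}\le n^{7/8}.
\]
Each of the other nonterminal recursive calls has $d_j\ge2$, and so $d_j\le2d/w_j\le2dn^{-1/8}$. There are at most $\lambda n$ of them. The sum of $d_j^\eta$ over all nonterminal recursive calls is therefore at most $3\lambda n^{1-\eta/8}d^\eta$.

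By induction, the $\eta$-th powers of the parameters of the nonterminal calls at depth $i$ add up to at most $(3\lambda)^iN_i^{1-\eta/8}(2t+1)^\eta$. By Proposition~\ref{pro:level}(a), these calls cost
\[
\Ot\bigl(t^\eta N^2(3\lambda^2)^iN_i^{-\eta/8}\bigr)=\Ot(t^\eta N^2)
\]
operations in $\K$. Summing over $i$ proves (3).
\end{proof}

\begin{rem}
The proof applies to the whole code $\Hyp_\GG(d)$ and to words with erasures. The same bounds, with $t$ replaced by $d$ in (3), hold for recovering $C$ from any $W$ with $\delta(W,C)<d$.
\end{rem}

\subsection{Optimality of the exponent}
Here a decoder is any finite algebraic computation tree over $\K$, with field operations, arbitrary constants and zero tests. Nothing is required of it outside its decoding radius. Let $R(a,b,c)$ be the tensor rank of the product of an $a\times b$ matrix by a $b\times c$ matrix. We use three classical facts, in which only nonscalar multiplications and divisions are counted.
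\begin{itemize}
\item If a rational function is computed in $T$ operations, then all its partial derivatives are computed in $3T$ operations, with the same divisors \cite{BS}.
\item Over an infinite field, a space of $\nu\times\nu$ matrices of rank at most $\rho$ has dimension at most $\nu\rho$ \cite{Fla}.
\item $R(a,b,c)\ge(abc)^{\omega_\K/3}$ \cite[Ch.~15]{BCS}.
\end{itemize}
Derivatives were used in a similar way for other problems of linear algebra in \cite{BS,BKL}.

\begin{thm}\label{thm:lower}
Let $\K$ be infinite and let $\mathscr C\subseteq\K^{N\times N}$ be a $\K$-linear code of dimension $kN$, with $k\ge1$ an integer. Let $t\ge2$ and $s=\lfloor t/2\rfloor$. A decoder for $\mathscr C$ that corrects all errors of rank at most $t$ performs, on some such input, at least
\[
\tfrac16R(s,k,s)\ge\tfrac16(ks^2)^{\omega_\K/3}
\]
multiplications and divisions.
\end{thm}

\begin{proof}
Since $\mathscr C\ne0$, we have $t<N$. Consider the inputs $C+UV$ with $C\in\mathscr C$, $U\in\K^{N\times t}$ and $V\in\K^{t\times N}$. Each test met by the generic triple $(C,U,V)$ either vanishes identically or is nonzero on a dense open set. So all triples in some dense open set follow one path. Let $T$ be the number of nonscalar operations on this path.

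As $\K$ is infinite, the open set contains a $\K$-point $(C_0,U_0,V_0)$ with $U_0$ and $V_0$ of rank $t$. Linear changes of coordinates are free, so we may assume that $U_0^\top=V_0=(\mat I_t\ \ 0)$. The path computes a rational map $\Psi$ that is regular at $Y_0=C_0+U_0V_0$, all its divisors being nonzero there. It satisfies $\Psi(C+UV)=C$ identically. After composing with a projection, we may assume that $\Psi$ takes its values in $\mathscr C$.

For a linear form $\varphi$ on $\mathscr C$, consider the power series
\[
f(\mat X,\mat A,\mat B,\mat Z)=\varphi\left(\Psi\left(Y_0+\begin{pmatrix}\mat X&\mat B\\\mat A&\mat Z\end{pmatrix}\right)-C_0\right),
\]
where $\mat X$ has size $t\times t$. Taking $U=\binom{\mat I+\mat X}{\mat A}$ and $V=(\mat I\ \ (\mat I+\mat X)^{-1}\mat B)$ gives
\begin{equation}\label{eq:vanish}
f\bigl(\mat X,\mat A,\mat B,\mat A(\mat I+\mat X)^{-1}\mat B\bigr)=0.
\end{equation}
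So $f$ has no constant term, and its linear part is $\Tr(\mat H_\varphi\mat Z)$ for a square matrix $\mat H_\varphi$ of size $N-t$. The restriction of this linear part to $\mathscr C$ is $\varphi$. Thus the linear map $\varphi\mapsto\mat H_\varphi$ is injective, and its image has dimension $kN$. We can therefore fix $\varphi$ such that $\mat H=\mat H_\varphi$ has rank at least $k$.

Now let $\mat A$ be supported on the columns $[1,s]$, let $\mat B$ be supported on the rows $[s+1,2s]$, and let $\mat X$ be supported on $[1,s]\times[s+1,2s]$. Call the three nonzero blocks $\mat A_0,\mat B_0,\mat X_0$. Then $\mat A\mat B=0$ and $\mat X^2=0$, so $\mat A(\mat I+\mat X)^{-1}\mat B=-\mat A_0\mat X_0\mat B_0$. By \eqref{eq:vanish},
\[
f(\mat X,\mat A,\mat B,0)=\Tr(\mat H\mat A_0\mat X_0\mat B_0)+(\text{terms of degree at least }4).
\]
Differentiate with respect to the entries of $\mat X_0$ and set $\mat X_0=0$. With $3T$ nonscalar operations we obtain power series whose quadratic parts are the entries of $\mat B_0\mat H\mat A_0$.

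We finish with Strassen's argument \cite[Ch.~7 and~14]{BCS}. The quadratic part of a product, or of a quotient by a unit, is a linear combination of the quadratic parts of the operands and of one product of two linear forms. Hence the entries of $\mat B_0\mat H\mat A_0$ lie in the span of $3T$ products of linear forms. The part of such a product that is bilinear in $(\mat A_0,\mat B_0)$ has rank at most $2$. So the bilinear map $\mat B_0\mat H\mat A_0$ has tensor rank at most $6T$. Since $\rk\mat H\ge k$, we get $R(s,k,s)\le6T$.
\end{proof}

\begin{cor}\label{cor:exact}
Fix an infinite field $\K$ and $m\ge2$. For any sequence of extensions of $\K$ of type $\nn=(n,\dots,n)$ with $n\to\infty$, the complexity of decoding $\RM_{\bth}(\lfloor n/2\rfloor,\nn)$ up to half the minimum distance is $N^{\omega_\K+o(1)}$.
\end{cor}

\begin{proof}
With $r=\lfloor n/2\rfloor$, the dimension over $\LL$ is $\binom{r+m}m=\Theta(N)$ and the minimum distance is $(n-r)n^{m-1}=\Theta(N)$. Theorem~\ref{thm:lower} gives the lower bound. As $n\le N^{1/2}$, Theorem~\ref{thm:main}(1) applies for every $\omega\in(\omega_\K,3]$.
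\end{proof}

\subsection{Comparison with previous works}
The table gives costs in $\K$ for a code of dimension $k$ over $\LL$ and radius $t=\lfloor\frac{d-1}2\rfloor$. The bound of \cite{CP2} is $\OO(t^{\omega-1}N)$ operations in $\LL$, and we count $\Ot(N)$ for each of them.

\begin{center}
\begin{tabular}{llll}
\toprule
Decoder&Extensions&Errors of rank $\le t$&Cost\\
\midrule
\cite{CP1}&all&all&$\Ot((t+k)N^3)$\\
Theorem~\ref{thm:main}(2), $\omega\le7/3$&all&all&$\Ot(N^{(\omega+3)/2})$\\
Theorem~\ref{thm:main}(1)&as in (1)&all&$\Ot(N^\omega)$\\
\midrule
\cite{CP2}&$\GG=(\ZZ/2\ZZ)^m$&under a folding condition&$\Ot(t^{\omega-1}N^2)$\\
Theorem~\ref{thm:main}(3)&$n_1\le(\log N)^{\OO(1)}$&all&$\Ot(t^{\omega-2}N^2)$\\
\bottomrule
\end{tabular}
\end{center}

In the binary case we remove the condition on the error and gain a factor $t$, up to logarithms. These comparisons are asymptotic, and our logarithmic factors are large. We claim no novelty for the upper bound in the special case of Gabidulin codes over finite fields, where the multiplication algorithm of \cite{YCQ} can be used in existing fast decoders \cite{PW,BJPR}.

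\section{Conclusion and open questions}\label{sec:concl}

Ordered trials on the diagonals of a block Dickson matrix decode every rank metric Reed--Muller code up to half its minimum distance. For the families of Corollary~\ref{cor:exact}, the exponent of this problem is exactly that of matrix multiplication. Two questions remain.
\begin{itemize}
\item Does the bound $\Ot(N^\omega)$ hold for every extension with $n_1>N^{2/3}$, for instance for all Gabidulin codes over $\mathbb Q$? By Proposition~\ref{pro:level}(b), it would suffice to multiply skew polynomials of degree $\ell\le n$ over a cyclic extension of degree $n$ in $\Ot(\ell n^{\omega-1})$ operations. This is weaker than the bound $\Ot(\ell^{\omega-1}n)$ conjectured in \cite{CL}.
\item Does the bound $\Ot(t^{\omega-2}N^2)$ extend to large cyclic factors, for inputs given as $\bth$-polynomials?
\end{itemize}

\appendix

\section{Computing the local words}\label{app:local}

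We prove Proposition~\ref{pro:level}, with the notation of \S\ref{sec:block}. The call is nonterminal, so $\eps(W)<d\le S$. We must compute the numbers $\eps(W_{j,p})$, produce the local words that are tried, and test the candidates. Sorting and other operations on indices fit within the bounds below.

\subsection{An arbitrary segment}
The passage to the coordinates $(Q_p)_p$ applies a fixed $n\times n$ matrix over $\F$ to each of $M$ groups of coordinates. So for each $j$ we obtain, in $n^{\OO(1)}S^2$ operations in $\EE$, the matrix
\[
\begin{pmatrix}\mat D(Y-C_{>j})&\widehat U\\\widehat V&0\end{pmatrix},
\]
where $(\mat D(Y),\widehat U,\widehat V)$ is a triple for $\widehat W$. Fix $p\in\Delta_j$ and $e=p+j$. Delete from the Dickson part the block rows $>p$ and the block columns $<e$, together with the matching parts of $\widehat U$ and $\widehat V$. Move block row $p$ and block column $e$ to the end, and write the result as
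$\left(\begin{smallmatrix}\mat A&\mat B\\\mat A'&\mat Y\end{smallmatrix}\right)$
with $\mat Y$ of size $M\times M$. By Definition~\ref{def:local},
\begin{equation}\label{eq:schur}
h_p(W_{j,p})=\{(q,\ q\mat Y+v\mat B):v\mat A+q\mat A'=0\}.
\end{equation}

Suppose that a codeword $C$ with $\delta(W,C)<d$ exists. Then the computed $C_{>j}$ is correct, and replacing it by $C$ changes only the block $\mat Y$. By \eqref{eq:border}, both $\binom{\mat A}{\mat A'}$ and $(\mat A\ \ \mat B)$ have rank less than $d$. We may therefore stop their Gaussian eliminations after $\OO(S^2d^{\omega-2})$ operations in $\F$, and return $\bot$ if either rank is at least $d$.

Discard the redundant columns of the first matrix and the redundant rows of the second. This does not change \eqref{eq:schur}, and leaves $\mat A$ with fewer than $d$ rows and columns. Row and column operations bring it to the form $\left(\begin{smallmatrix}\mat I&0\\0&0\end{smallmatrix}\right)$. Split the transformed matrices accordingly as $\mat A'=(\mat A'_1\ \ \mat A'_2)$ and $\mat B=\binom{\mat B_1}{\mat B_2}$. Then \eqref{eq:schur} has the triple
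\[
(\mat Y-\mat A'_1\mat B_1,\ \mat A'_2,\ \mat B_2),
\]
once dependent columns of $\mat A'_2$ and dependent rows of $\mat B_2$ are removed. All this costs $\OO(S^2d^{\omega-2})$ operations in $\F$.

By \eqref{eq:border}, the same cost suffices to compute $\delta(W_{j,p},X)$ or to find that it is at least $d$. There are at most $n^2$ local words and $n^3$ such distances. A field operation or an automorphism in $\F$ costs $n^{\OO(1)}$ operations in $\EE$, and converting the output to a matrix costs $n^{\OO(1)}S^2$. This proves part (a).

\subsection{Rounds of elimination}
From now on $\HH=\langle\theta\rangle$, so that $h_p=\theta^p$ and $\Delta_j=[0,n-1-j]$. Let $\tau=\theta^{\pm1}$. A \emph{state} is a pair $(\mat Q,\mat P)$ of matrices over $\F[z;\tau]$ with the same number of rows, together with an integer label $s_i$ for each row. All dimensions are $\OO(M)$. A \emph{round} consists of three steps.
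\begin{enumerate}
\item Choose a matrix $X$ over $\F$, using only the labels and constant terms of the states so far.
\item Order the rows by nondecreasing label. Let $J$ be the row rank profile of $\mat P(0)-\mat Q(0)X$. Let $\mat T_0$ be the unitriangular matrix over $\F$ that cancels its other rows by subtracting earlier rows in $J$. Let $\mat T$ be $\mat T_0$ with the rows in $J$ multiplied by $z$ on the left.
\item Replace the state by $(\mat T\mat Q,\ \mat T(\mat P-\mat QX)z^{-1})$, and increase the labels in $J$ by one.
\end{enumerate}
With $X=0$ this is the usual step for approximant bases \cite{GJV,BJPR}. We need to choose $X$ during the computation.

\begin{lem}\label{lem:rounds}
Apart from the choices of $X$, a sequence of $\OO(n)$ rounds costs $\Ot(n\mu)$ operations in $\K$ and $\Ot(nM^\omega)$ operations in $\F$. The computation provides the labels and constant terms before each round, and at the end the labels and the product of the matrices $\mat T$.
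\end{lem}

\begin{proof}
Let $X_0,\dots,X_{h-1}$ be the first $h$ choices, and let $\mat T^{(h)}$ be the product of the first $h$ transformations, which has degree at most $h$. By induction, the state after $h$ rounds is
\begin{equation}\label{eq:jump}
\Bigl(\mat T^{(h)}\mat Q,\ \ \mat T^{(h)}\bigl(\mat P-\mat Q\textstyle\sum_{u<h}X_uz^u\bigr)z^{-h}\Bigr).
\end{equation}
We run $\ell$ rounds from the state modulo $z^\ell$ as follows. If $\ell=1$, use Gaussian elimination. Otherwise run $h=\lfloor\ell/2\rfloor$ rounds recursively, compute \eqref{eq:jump} modulo $z^{\ell-h}$, run the remaining rounds, and multiply the two transformations. Besides the recursive calls, this takes $\OO(1)$ sums and products of matrices of degree $\OO(\ell)$. Each product costs $\OO(\ell\mu)$; degrees above $n$ are handled by splitting, since $z^n$ is central. Summing over the $\OO(\log n)$ levels gives the bound.
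\end{proof}

\subsection{A cyclic segment}
Let $\mathcal R=\F[x;\theta]$ and $z=x^{-1}$. Read $C_{>j}$ as the polynomial $\sum_{j'>j}C_{j'}x^{j'}$, and define the left $\mathcal R$-module
\[
I_j=\{(Q,P)\in\mathcal R^M\times\mathcal R^M:(Q,P+QC_{>j})\bmod(x^n-1)\in\widehat W\}.
\]
It is a module because $\widehat W$ is spanned by maps with values in $\EE$, and so is stable under composition with $\theta$ on the left. Put $\deg_j(Q,P)=\max(\deg Q,\deg P-j)$. Then $\deg_j(Q,P)\le p$ exactly when $z^p(Q,Pz^j)$ is a polynomial in $z$. In that case its constant term is $\theta^{-p}(Q_p,P_{p+j})$. For $p\in\Delta_j$, such pairs have degree less than $n$, so these constant terms form exactly $W_{j,p}$ as $(Q,P)$ runs through $I_j$.

We maintain a state over $\F[z;\theta^{-1}]$ with $2M$ rows and the following property.
\begin{description}
\item[Invariant at $j$] There is a basis $(Q^{(i)},P^{(i)})_i$ of $I_j$ such that row $i$ of $(\mat Q,\mat P)$ is $z^{s_i}(Q^{(i)},P^{(i)}z^j)$, and the matrix $(\mat Q(0),\mat P(0))$ is invertible.
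\end{description}

\subsubsection{Reading the local words}
If $(Q,P)=\sum_iu_i(Q^{(i)},P^{(i)})$, then $z^p(Q,Pz^j)$ is the combination of the rows of the state with coefficients $z^pu_ix^{s_i}$. As the constant matrix is invertible, the lowest power of $z$ among these coefficients cannot cancel. So the combination is a polynomial in $z$ exactly when $\deg u_i+s_i\le p$ for all $i$. It follows that $W_{j,p}$ has as a basis the rows of $(\mat Q(0),\mat P(0))$ with label at most $p$.

Let $\nu$ be the number of these rows and $(\mat Q',\mat P')$ the matrix they form. By \eqref{eq:eps} and \eqref{eq:delta},
\[
\eps(W_{j,p})=M+\nu-2\rk\mat Q',\qquad\delta(W_{j,p},X)=M-\nu+2\rk(\mat P'-\mat Q'X).
\]
One row rank profile gives the first quantity for all $p$, and one more gives the second for all $p$. Sorting a diagonal, producing a triple for one local word, and testing one candidate thus cost $\OO(M^\omega)$ operations in $\F$ each. There are $\Ot(n)$ such tasks.

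\subsubsection{Moving to the next diagonal}
Once $C_j$ is accepted, perform a round with $X=C_j$. We check the invariant at $j-1$. Replacing $\mat P$ by $\mat P-\mat QC_j$ corresponds to the isomorphism $(Q,P)\mapsto(Q,P-QC_jx^j)$ from $I_j$ to $I_{j-1}$. Subtracting $c$ times row $i'$ from row $i$, where $s_{i'}\le s_i$, subtracts $x^{s_i}cz^{s_{i'}}\in\mathcal R$ times one basis vector from another. The remaining powers of $z$ match the new labels and the index $j-1$.

The matrix $\mat P(0)-\mat Q(0)C_j$ has rank $M$, so $|J|=M$. List the rows in $J$ first. After applying $\mat T_0$, and then at the end of the round, the constant matrix has the forms
\[
\begin{pmatrix}*&\mat A\\\mat B&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&\theta^{-1}(\mat A)\\\mat B&*\end{pmatrix}.
\]
The first is invertible, hence so is the second.

\subsubsection{Initialization}
Compute $\Pi\in\EE^{2S\times2S}$ with left kernel $W$. By Lemma~\ref{lem:conv}, write it as a $2M\times2M$ matrix over $\mathcal R$ of degree less than $n$. Then $(Q,P)\in I_{n-1}$ if and only if
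\begin{equation}\label{eq:kernel}
(Q,P,U)\,\mat A=0\ \text{ for some }U\in\mathcal R^{2M},\qquad\text{where }\mat A=\begin{pmatrix}\Pi\\(x^n-1)\mat I\end{pmatrix}.
\end{equation}
Run $3n$ rounds over $\mathcal R$, with $x$ as the variable and $X=0$, from the state $(0,\mat A)$. The initial labels $s^0$ are $0$ on the first $M$ rows and $1-n$ on the other $3M$. Let $\mat T$ be the total transformation and $s$ the final labels. Write $\deg_s(u)=\max_i(\deg u_i+s_i)$.

The rows of $\mat T$ form a basis of $\{v:v\mat A\equiv0\bmod x^{3n}\}$, and
\begin{equation}\label{eq:degree}
\deg_{s^0}(u\mat T)=\deg_s(u)\qquad\text{for all }u.
\end{equation}
Both statements follow round by round. Indeed, $u\mat T_0$ cancels the current constant term exactly when $u_i\in\mathcal Rx$ for all $i\in J$. Moreover $\mat T_0$ and its inverse are triangular for the order of the labels, so they preserve the shifted degree.

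If $\deg_{s^0}v\le n$, then $\deg(v\mat A)<3n$. So the rows of $\mat T$ with label at most $n$ solve \eqref{eq:kernel}, and by \eqref{eq:degree} they generate all solutions of shifted degree at most $n$. In a nonzero solution we have $\deg U<\max(\deg Q,\deg P)$, and hence $\deg_{s^0}(Q,P,U)=\deg_{n-1}(Q,P)$. The module $I_{n-1}$ contains $(x^n-1)\mathcal R^{2M}$. It therefore has rank $2M$ and is generated by elements with $\deg_{n-1}\le n$.

Consequently, the rows of $\mat T$ with label at most $n$, with their $U$-parts deleted, form a basis $(b_i)$ of $I_{n-1}$ that satisfies $\deg_{n-1}(\sum_iu_ib_i)=\deg_s(u)$. Form the corresponding state. A nontrivial relation $(c_i)$ between its constant rows would give $\deg_{n-1}(\sum_ix^nc_iz^{s_i}b_i)<n$, contrary to this degree formula. So the invariant holds at $n-1$.

\subsubsection{Total cost}
Forming the initial state applies one power of $\theta$ to the $\OO(nM)$ coefficients of each of $2M$ rows. By matrix multiplication this costs $\OO(M^2n^\omega)$ operations in $\EE$. Computing $\Pi$ costs $\OO(S^\omega)$, and converting $\Pi$ and the output costs $\Ot(M^2n^\omega)$. The $\Ot(nM^\omega)$ operations in $\F$ cost $\Ot(n^2M^\omega)$ in $\EE$. Each of these is $\Ot(S^\omega)$. Applying Lemma~\ref{lem:rounds} to the two sequences of rounds completes the proof of part (b).

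\section{Multiplying skew polynomials}\label{app:skew}

The following lemma assembles known techniques. The split case, and part (b) for Kummer and Artin--Schreier extensions, are due to Chen and Ye \cite{CY}. Part (b) for finite fields is due to Ye, Cao and Qiu \cite{YCQ}. Part (a) packs several products into one as in \cite{CCXY}; an amortized bound on the bilinear complexity appears in \cite{CY}. Part (c) combines \cite{BK,CL,PW}. We give proofs because the bases and the linear operations matter here.

\begin{lem}\label{lem:skew}
Let $\F/\K$ be cyclic of degree $n\le N$ with generator $\tau$, and assume $|\K|\ge2n$. Let $\ell\in[1,n]$, and consider products of polynomials of degree less than $\ell$ in $\F[z;\tau]$.
\begin{enumerate}
\item[(a)] In a power basis, $\rho$ independent products cost $\Ot((\rho+n)\ell n^{\omega-1})$ operations in $\K$.
\item[(b)] If $\K$ is finite, or $\F/\K$ is Kummer or Artin--Schreier, there is a basis, independent of the generator $\tau$, in which one product costs $\Ot(\ell^{\omega-1}n)\subseteq\Ot(\ell n^{\omega-1})$. In this basis, inversion and a bilinear multiplication in $\F$ cost $\Ot(n)$.
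\item[(c)] In a power basis, one product costs $\Ot(\ell n^2)$, and $\Ot(\ell n^{(\omega+1)/2})$ if $\omega\le7/3$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider first the \emph{split} algebra of functions from $\ZZ/n\ZZ$ to a field, with $(\tau a)(u)=a(u+1)$. Associate to $\sum_ia_iz^i$ the periodic band matrix with entry $a_i(u)$ at $(u,u+i)\in\ZZ^2$. This map respects products. Any $\ell$ consecutive rows of a product are obtained by multiplying an $\ell\times2\ell$ matrix by a $2\ell\times3\ell$ matrix. A split product therefore costs $\OO(\ell^{\omega-1}n)$ field operations.

\smallskip
(a) It suffices to compute $h=\lceil n/2\rceil$ products $A_uB_u$ in $\Ot(\ell n^\omega)$ operations. Interpolate the $A_u$ and the $B_u$ at $h$ points of $\K$ by polynomials of degree less than $h$ in a central variable $y$. Their product has degree less than $n$ in $y$, so it can be computed modulo the defining polynomial of $\F$. It then becomes a product in $(\F\otimes_\K\F)[z;\tau\otimes1]$. Lemma~\ref{lem:conv} turns this into a split product over $\F$, at a cost of $\Ot(\ell n^\omega)$. The split product costs $\Ot(\ell^{\omega-1}n^2)$ operations in $\K$, and interpolation and evaluation cost $\Ot(\ell n^2)$. Both are within the bound.

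\smallskip
(b) We use $\K$-linear maps $\phi:\F\to(\K^{\ZZ/n\ZZ})^\nu$ and $\psi$ in the opposite direction, each of cost $\Ot(n)$, such that $\nu=\Ot(1)$, $\phi$ commutes with $\tau$, and $ab=\psi(\phi(a)\phi(b))$. Applying them coefficientwise reduces a skew product to $\nu$ split products over $\K$.

For $\K$ finite with $q$ elements, Couveignes and Ezome \cite{CE} prove that such maps exist with $\nu=\OO(\lceil\log_qn\rceil)$, both commuting with $\tau$. In a normal basis they are convolutions, so they cost $\Ot(n)$. The inverse of $a$ is $\prod_{i=1}^{n-1}\tau^i(a)$ divided by the norm of $a$, which takes $\OO(\log n)$ products and shifts.

For $\K$ infinite, use the power basis of an element $y$ with $\tau(y)=\zeta y$ in the Kummer case, or $\tau(y)=y+c$ in the Artin--Schreier case, where $\zeta,c\in\K$. This affine map has two disjoint orbits of size $n$ in $\K$. Let $\phi$ evaluate polynomials of degree less than $n$ on these orbits. Let $\psi$ interpolate and reduce modulo the minimal polynomial of $y$.

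\smallskip
(c) We first obtain the bound $\Ot(\ell^{\omega-2}n^2)$ of \cite{CL}. Suppose that $2\ell\le n$, and let $\xi$ generate a normal basis. As in Lemma~\ref{lem:conv}, the values of $A(\tau)$ and $B(\tau)$ on that basis cost $\Ot(n^2)$. The values of $(AB)(\tau)$ at $\tau^v(\xi)$ for $v<2\ell$ then need two products of an $n\times n$ matrix by an $n\times2\ell$ matrix, which cost $\OO(\ell^{\omega-2}n^2)$. The coefficients of $AB$ solve a Hankel system with matrix $(\tau^{u+v}(\xi))_{u,v<2\ell}$. This matrix is invertible, since by Corollary~\ref{cor:dist} a nonzero $\tau$-polynomial of degree less than $2\ell$ has a kernel of dimension less than $2\ell$. Solving the system takes $\Ot(\ell)$ operations in $\F$ \cite{BGY}. If $2\ell>n$, cut each factor into three pieces; moving the powers of $z$ across them costs $\OO(n^\omega)$. This proves the first bound, and also the second when $\ell\ge\sqrt n$.

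Let $\ell<\sqrt n$. One automorphism can be applied to $g=\OO(n)$ elements in $\Ot(n(gn)^{(\omega-1)/2})$ operations by the method of \cite{BK}. Namely, put $b=\min(n,\lceil\sqrt{gn}\,\rceil)$ and cut the $g$ polynomials into $\OO(b)$ pieces of length $b$. Evaluate all the pieces at the image of the primitive element by one product of an $\OO(b)\times b$ matrix by a $b\times n$ matrix. Then recombine them with $\OO(b)$ operations in $\F$.

Now put $s=\lceil\sqrt\ell\,\rceil$ and write $A=\sum_{u,v<s}z^{us}a_{u,v}z^v$, so that
\[
AB=\sum_{u<s}z^{us}\sum_{v<s}a_{u,v}(z^vB).
\]
The inner sums form a product of an $s\times s$ matrix by an $s\times\OO(\ell)$ matrix over $\F$, of cost $\Ot(\ell^{(\omega+1)/2}n)$. Computing the $a_{u,v}$, the $z^vB$ and the outer terms requires applying powers of $\tau$ to three batches of $\OO(\ell^{3/2})$ elements. Using the binary digits of the exponents, each batch needs $\OO(\log n)$ applications of a single automorphism to a subset. This costs $\Ot(\ell^{3(\omega-1)/4}n^{(\omega+1)/2})$. For $\omega\le7/3$, both costs are $\Ot(\ell n^{(\omega+1)/2})$.
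\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACLN} D. Augot, A. Couvreur, J. Lavauzelle and A. Neri. Rank-metric codes over arbitrary Galois extensions and rank analogues of Reed--Muller codes. \emph{SIAM J. Appl. Algebra Geom.} 5 (2021).
\bibitem{ALR} D. Augot, P. Loidreau and G. Robert. Generalized Gabidulin codes over fields of any characteristic. \emph{Des. Codes Cryptogr.} 86 (2018).
\bibitem{BJPR} H. Bartz, T. Jerkovits, S. Puchinger and J. Rosenkilde. Fast decoding of codes in the rank, subspace, and sum-rank metric. \emph{IEEE Trans. Inform. Theory} 67 (2021).
\bibitem{BS} W. Baur and V. Strassen. The complexity of partial derivatives. \emph{Theoret. Comput. Sci.} 22 (1983).
\bibitem{BL} B. Beckermann and G. Labahn. A uniform approach for the fast computation of matrix-type Pad\'e approximants. \emph{SIAM J. Matrix Anal. Appl.} 15 (1994).
\bibitem{BGG} F. Blomqvist, O. W. Gnilke and M. Greferath. On decoding of generalized concatenated codes and matrix-product codes. arXiv:2004.03538.
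\bibitem{BGY} R. P. Brent, F. G. Gustavson and D. Y. Y. Yun. Fast solution of Toeplitz systems of equations and computation of Pad\'e approximants. \emph{J. Algorithms} 1 (1980).
\bibitem{BK} R. P. Brent and H. T. Kung. Fast algorithms for manipulating formal power series. \emph{J. ACM} 25 (1978).
\bibitem{BCS} P. B\"urgisser, M. Clausen and M. A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.
\bibitem{BKL} P. B\"urgisser, M. Karpinski and T. Lickteig. Some computational problems of linear algebra as hard as matrix multiplication. \emph{Comput. Complexity} 1 (1991).
\bibitem{CL} X. Caruso and J. Le Borgne. Fast multiplication for skew polynomials. \emph{ISSAC} 2017.
\bibitem{CCXY} I. Cascudo, R. Cramer, C. Xing and C. Yuan. Amortized complexity of information-theoretically secure MPC revisited. \emph{CRYPTO} 2018.
\bibitem{CY} Q. Chen and K. Ye. A quasi-optimal lower bound for skew polynomial multiplication. \emph{ISSAC} 2024.
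\bibitem{CE} J.-M. Couveignes and T. Ezome. The equivariant complexity of multiplication in finite field extensions. \emph{J. Algebra} 622 (2023).
\bibitem{CP1} A. Couvreur and R. Pratihar. Decoding rank metric Reed--Muller codes. arXiv:2501.04766.
\bibitem{CP2} A. Couvreur and R. Pratihar. Recursive decoding of binary rank Reed--Muller codes and Plotkin construction for matrix codes. arXiv:2510.19095.
\bibitem{Del} P. Delsarte. Bilinear forms over a finite field, with applications to coding theory. \emph{J. Combin. Theory Ser. A} 25 (1978).
\bibitem{DLSW} M. L. Do\u{g}an, V. Lysikov, K. Sakabe and M. Walter. Tensor value and the 9/4 bound for matrix multiplication. arXiv:2611.09716.
\bibitem{FR} G.-L. Feng and T. R. N. Rao. Decoding algebraic-geometric codes up to the designed minimum distance. \emph{IEEE Trans. Inform. Theory} 39 (1993).
\bibitem{Fla} H. Flanders. On spaces of linear transformations with bounded rank. \emph{J. London Math. Soc.} 37 (1962).
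\bibitem{For} G. D. Forney. Generalized minimum distance decoding. \emph{IEEE Trans. Inform. Theory} 12 (1966).
\bibitem{Gab} E. M. Gabidulin. Theory of codes with maximum rank distance. \emph{Probl. Peredachi Inf.} 21 (1985).
\bibitem{GG} J. von zur Gathen and J. Gerhard. \emph{Modern Computer Algebra}, 3rd ed. Cambridge University Press, 2013.
\bibitem{GJV} P. Giorgi, C.-P. Jeannerod and G. Villard. On the complexity of polynomial matrix computations. \emph{ISSAC} 2003.
\bibitem{JPS} C.-P. Jeannerod, C. Pernet and A. Storjohann. Rank-profile revealing Gaussian elimination and the CUP matrix decomposition. \emph{J. Symbolic Comput.} 56 (2013).
\bibitem{KK} J. Kim and S. Kopparty. Decoding Reed--Muller codes over product sets. arXiv:1511.07488.
\bibitem{NZ} A. Neri and G. Zampella. Sum-rank analogues of Reed--Muller codes over Abelian Galois extensions. arXiv:2610.31358.
\bibitem{OAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, October 2026, \url{github.com/openai/math}.
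\bibitem{PW} S. Puchinger and A. Wachter-Zeh. Fast operations on linearized polynomials and their applications in coding theory. \emph{J. Symbolic Comput.} 89 (2018).
\bibitem{SKK} D. Silva, F. R. Kschischang and R. K\"otter. A rank-metric approach to error control in random network coding. \emph{IEEE Trans. Inform. Theory} 54 (2008).
\bibitem{YCQ} K. Ye, Y. Cao and R. Qiu. Complexity of low-degree skew polynomial multiplication over finite fields. arXiv:2607.00476.
\end{thebibliography}

\end{document}
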